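# The Exact Order of Efficiency of the Maximum Likelihood Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bias-corrected maximum likelihood estimator is known to be efficient to the third and fourth orders. It has not been known how far this hierarchy extends, or whether another estimator takes over where maximum likelihood stops. We settle both questions for squared error loss in smooth parametric models with nuisance parameters, imposing no smoothness on the competing estimators. Whenever some estimator is efficient of a given order, so is the bias-corrected maximum likelihood estimator. The last such order is given by an explicit formula. It is either infinite or a multiple of four, and every positive multiple of four occurs. All coordinates of the parameter can be estimated with fifth-order efficiency only in an exponential family. We also find the largest possible gain at the first order where efficiency fails. The mechanism has a finite-sample counterpart: in three or more dimensions, Pitman's estimator can be dominated by an exactly unbiased estimator.

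*Short title:* Exact order of efficiency.

*AMS 2020 subject classifications.* Primary 62F12; secondary 62B11, 62C15.

*Key words and phrases.* Higher-order efficiency, bias correction, nuisance parameters, statistical curvature, Laplace expansion, Stein phenomenon.

## 1 Introduction

A regular parametric model has many estimators that attain the information bound, and higher-order asymptotics is the classical way of choosing among them. Fisher (1925) and Rao (1961) argued that the comparison favors the maximum likelihood estimator (MLE). Their claim was made precise by Ghosh and Subramanyam (1974), Efron (1975), Pfanzagl and Wefelmeyer (1978), Akahira and Takeuchi (1981) and Bickel, Götze and van Zwet (1985). Once biases are matched, the MLE minimizes the $n^{-2}$ term of the mean squared error as well as the $n^{-1}$ term. We count orders in powers of $n^{-1/2}$, so this is third-order efficiency. Rao and Efron call it second-order efficiency.

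The known orders come in pairs. First-order efficiency implies second-order efficiency (Pfanzagl, 1979). Ghosh (1994) conjectured that the third order implies the fourth, and this was proved by Akahira (1996) and Kano (1996). The present paper determines what happens at all the remaining orders.

### 1.1 A motivating example

Consider a replicated nonlinear regression,
$$X_i\sim N_q\big(f(\lambda),\sigma^2\mathrm{Id}\big),\qquad i=1,\dots,n,\tag{1.1}$$
where $f$ is a known smooth injective curve with $f'\neq0$, and both $\lambda$ and $\sigma^2$ are unknown. If the curve is straight, the model is an exponential family with a complete sufficient statistic, and one expects efficiency at every order.

If the curve bends, the existing theory treats $\lambda$ and $\sigma^2$ alike, but their behavior is different. For $\lambda$, the bias-corrected MLE is optimal up to a term of size $n^{-3}$, and no estimator is uniformly best at that size. For $\sigma^2$, it also minimizes the $n^{-3}$ and $n^{-4}$ terms, and optimality ends at $n^{-5}$. Their exact orders of efficiency are therefore four and eight. A general answer must take account of how the parameter of interest lies relative to the nuisance parameters. We verify these claims in Section 4.1.

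### 1.2 Goals of the paper

Whether the MLE stays optimal beyond the classical orders is an old question; see Clarke and Ghosal (2008, Section 4.3). Ghosh and Sinha (1982) gave an example in which it does not. The closest work to ours is that of Kano (1997, 1998), who analyzed the fifth order in curved exponential families, with the competitors restricted to bias-adjusted Fisher-consistent estimators. Recent contributions, such as Hahn, Hughes, Kuersteiner and Newey (2022) and Hirukawa, Taniguchi and Hallin (2026), concern orders up to three. For fixed $n$, Kagan and Palamodov (1967) and Kagan and Malinovsky (2013) studied minimum variance unbiased estimators in incomplete families. That theory does not say at which order the lack of completeness is felt. We know of no general result beyond the fifth order, and of none that decides the fifth order among unrestricted estimators.

Our first goal is to find, for every smooth model and every smooth parameter of interest, the orders at which an efficient estimator exists, and to show that maximum likelihood attains all of them. The second is to measure exactly what can be gained at the next order. We treat squared error loss and a parameter of fixed dimension.

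The proof starts from two classical ideas. One is the duality between unbiased estimators and mixtures of likelihoods (Barankin, 1949). The other is the use of posterior expansions in the study of efficiency (Ghosh and Subramanyam, 1974; Ghosh, 1994). They reduce the problem to deciding when a function of the MLE, multiplied by a posterior mean, is again a posterior mean. The new step is a trichotomy: this property fails at order $n^{-1}$, fails at order $n^{-2}$, or never fails. As a result, no high-order coefficient has to be calculated.

Section 2 states the main results, and Section 3 shows how the order is computed. Examples and the finite-sample result are in Section 4. Section 5 contains the proofs, with routine expansions left to the appendix.

## 2 Properties of the bias-corrected maximum likelihood estimator

Let $X_1,\dots,X_n$ be independent with density $p_\theta$, where $\theta\in\Theta\subset\mathbb R^d$. Write $\ell(\theta,x)=\log p_\theta(x)$, and let $I=I(\theta)$ be the Fisher information. The parameter of interest is a smooth real function $\psi(\theta)$, and the remaining directions are nuisance parameters. Throughout, smooth means $C^\infty$, and derivatives are taken in the parameter.

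For an integer $k\ge1$, let $\mathcal U_k$ be the class of all sequences of estimators $S=S_n$ such that, for every compact $K\subset\Theta$,
$$\sup_{\theta\in K}E_\theta S^2=O(1),\qquad \sup_{\theta\in K}|E_\theta S-\psi(\theta)|=o\big(n^{-(k-1)/2}\big).$$
For $k=3$ and $k=5$, these are the usual requirements that the bias be $o(n^{-1})$ and $o(n^{-2})$. No expansion of $S$ is assumed.

Such estimators can be superefficient at single points, so we compare locally averaged risks. A *weight* is a nonnegative $w\in C_c^\infty(\Theta)$ with $|\partial^\alpha w|\le C_\alpha\sqrt w$ for every multi-index $\alpha$. For example, $\exp(u-1/\chi)$ is a weight if $u$ is smooth and $0\le\chi\in C_c^\infty(\Theta)$. Weights can thus be concentrated in any ball. Put
$$\mathrm{MSE}_w(S)=\int w(\theta)\,E_\theta\{S-\psi(\theta)\}^2\,d\theta .$$
We call $S\in\mathcal U_k$ *efficient of order $k$* if, for every $S'\in\mathcal U_k$ and every weight $w$,
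$$\limsup_{n\to\infty}\,n^{(k+1)/2}\{\mathrm{MSE}_w(S)-\mathrm{MSE}_w(S')\}\le0 .$$

Let $\hat\theta$ be the MLE. By Lemma 4 in the appendix, there are unique smooth functions $\psi_0=\psi,\psi_1,\psi_2,\dots$ such that, for every $N$,
$$T=\sum_{j=0}^N n^{-j}\psi_j(\hat\theta)\tag{2.1}$$
has bias $O(n^{-N-1})$, uniformly on compact sets. This is the *bias-corrected MLE*. When discussing order $k$, we take any fixed $N\ge k$. The truncation that ensures finite moments is described in Section 5.

### 2.1 The exact order of efficiency

Let $\mathcal T_\theta\subset L^2(P_\theta)$ be the span of the constant function and the $d$ scores. Write $u^\perp$ for the residual of $u$ after projection on $\mathcal T_\theta$. For a smooth function $g$ on $\Theta$, let
$$\tau_g(\theta,x)=g(\theta)+\nabla g(\theta)^TI(\theta)^{-1}\nabla\ell(\theta,x)$$
be its uncentered efficient influence function. It belongs to $\mathcal T_\theta$. We count the derivatives needed to take it out of that space:
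$$r(g)=\inf\{r\ge1:\ (\nabla^r\tau_g)^\perp\ne0\text{ at some }\theta\},$$
with $\inf\emptyset=\infty$. Finally, define
$$\kappa=\inf_{j\ge0}\{j+r(\psi_j)\}\in\{1,2,\dots,\infty\}.\tag{2.2}$$
Regularity Conditions (A)–(C) are listed in Section 5.

**Theorem 1** (Exact order). *Assume Conditions (A)–(C).*

*(i) If $k\le4\kappa$, the bias-corrected MLE $T$ is efficient of order $k$. A sequence $S\in\mathcal U_k$ is efficient of order $k$ if and only if $\int wE_\theta(S-T)^2d\theta=o(n^{-(k+1)/2})$ for every weight $w$.*

*(ii) If $k>4\kappa$, no sequence of estimators is efficient of order $k$.*

Maximum likelihood is therefore efficient at every order at which anything is. Moreover, the orders come in groups of four: if an estimator is efficient of order $4j+1$, then $T$ is efficient of order $4j+4$.

The theorem also extends Ghosh's conjecture to all orders for squared error loss. Suppose that the bias of $S$ and $E_\theta(S-T)^2$ have locally uniform expansions in integer powers of $1/n$, as they do for the smooth statistics of Lemma 4. If $S$ is efficient of order $2j-1$, then $2j\le4\kappa$ by (ii). The criterion in (i) then shows that $S$ itself is efficient of order $2j$.

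### 2.2 The gain at the next order

Suppose that $\kappa<\infty$, and let $j$ be the first index for which $r=r(\psi_j)$ is finite. Theorem 3 below shows that $r$ is 1 or 2. Write $\tau=\tau_{\psi_j}$.

**Theorem 2** (Sharp bound). *Assume Conditions (A)–(C) and $\kappa<\infty$. There is a linear differential operator $\mathcal G$ of order $r$, with values $(\mathcal Gw)(\theta,\cdot)$ orthogonal to $\mathcal T_\theta$ and with principal part*
$$-\nabla w^TI^{-1}(\nabla\tau)^\perp\quad(r=1),\qquad \tfrac12\operatorname{tr}\{I^{-1}(\nabla^2\tau)^\perp I^{-1}\nabla^2w\}\quad(r=2),\tag{2.3}$$
*such that, for every $k>4\kappa$ and every weight $w$,*
$$\inf_{S\in\mathcal U_k}\liminf_{n\to\infty}n^{2\kappa+1}\{\mathrm{MSE}_w(S)-\mathrm{MSE}_w(T)\}=-V(w),\qquad V(w)=\int_{\{w>0\}}\frac{E_\theta(\mathcal Gw)^2}{w}\,d\theta .$$

For a curved model with $d=1$ and $\psi(\theta)=\theta$, this gives
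$$V(w)=\int w\,E_\theta(\xi w'/w+\omega)^2\,d\theta,$$
where $\xi$ and $\omega$ do not depend on $w$. Here $E_\theta\xi^2=\gamma^2/I^2$, with $\gamma$ the statistical curvature of Efron (1975). The best estimator thus depends on $w'/w$, and no single estimator serves all weights. A similar term appears at size $n^{-2}$ in the minimax theory of Levit (1980), where bias is unrestricted. Unbiasedness removes that term, and curvature brings it back at size $n^{-3}$.

The estimators that approach the bound add to $T$ an approximately ancillary statistic multiplied by $n^{-\kappa}$. Such a term is neither part of a fixed Fisher-consistent functional nor an ordinary bias adjustment. Theorem 1 therefore does not conflict with optimality results for the restricted classes of Kano (1997, 1998).

## 3 Computation of the order

Formula (2.2) seems to involve derivatives of influence functions of all orders. In fact two derivatives suffice.

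**Theorem 3.** *Under Conditions (A)–(C), $r(g)\in\{1,2,\infty\}$ for every smooth $g$. Consequently $\kappa=j+r(\psi_j)$, where $j$ is the first index with $r(\psi_j)<\infty$, and $\kappa=\infty$ if there is no such index.*

The first step of the computation needs no bias correction. Let $\mathsf e=(\nabla^2\ell)^\perp$, the exponential curvature of the model (Amari, 1985). Then $(\nabla\tau_g)^\perp=\mathsf eI^{-1}\nabla g$. Hence a fifth-order efficient estimator of $\psi$ exists if and only if
$$\mathsf e\,I^{-1}\nabla\psi=0\quad\text{for all }\theta .\tag{3.1}$$
The vector $I^{-1}\nabla\psi$ is the least favorable direction for $\psi$. Condition (3.1) says that the space $\mathcal T_\theta$ does not change as $\theta$ moves in that direction.

**Theorem 4.** *Assume Conditions (A)–(C). Every coordinate of $\theta$ has a fifth-order efficient estimator if and only if*
$$\ell(\theta,x)=\eta(\theta)^Tz(x)-b(\theta)+a(x)$$
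*for a statistic $z$ with values in $\mathbb R^d$. In that case, for every smooth $\psi$, the bias-corrected MLE is efficient of every order.*

In particular, in every one-parameter model that is not an exponential family, such as the Cauchy location model, efficiency for $\theta$ ends at exactly the fourth order.

## 4 Examples and finite-sample properties

### 4.1 Nonlinear regression

In model (1.1), let $f''_\perp$ be the component of $f''$ orthogonal to $f'$, and suppose that it is not identically zero. The information matrix is diagonal, and
$$\mathsf e_{\lambda\lambda}=(x-f)^Tf''_\perp/\sigma^2 .$$
So (3.1) fails for $\psi=\lambda$, and the exact order is four.

For $\psi=\sigma^2$ we have $\tau=|x-f(\lambda)|^2/q$. Its derivative in $\sigma^2$ is zero, and its derivative in $\lambda$ is a multiple of the score for $\lambda$. However, $(\partial_\lambda^2\tau)^\perp=-2(x-f)^Tf''_\perp/q$. Hence $r(\psi)=2$ and $\kappa=2$, and the exact order is eight.

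### 4.2 Every multiple of four occurs

Fix $q\ge1$. On the sample space $\{0,1,\dots,q+1\}$, take
$$p_\theta(x)\propto\exp\Big(\sum_{i=1}^{q-1}\eta_ix^i+\lambda x^q+\lambda^2x^{q+1}\Big),\qquad\theta=(\eta,\lambda)\in\mathbb R^q .$$
Let $\mu_i=E_\theta X^i$ and $\psi=\mu_1^q$. We show that $\kappa=q$.

The average of $X_{i_1}\cdots X_{i_q}$ over distinct indices is unbiased for $\psi$. By Newton's identities it equals
$$W_n(M_1,\dots,M_{q-1})+\frac{(-1)^{q-1}(q-1)!}{(n-1)\cdots(n-q+1)}\,M_q .$$
Here $M_i$ is the $i$th sample moment, and $W_n$ is a polynomial whose coefficients are power series in $1/n$. The likelihood equations give $M_i=\mu_i(\hat\theta)$ for $i<q$. Replacing $M_q$ by $\mu_q(\hat\theta)$ changes the expectation by $O(n^{-q})$. By the uniqueness of the $\psi_j$, the functions $\psi_0,\dots,\psi_{q-2}$ are polynomials in $\mu_1,\dots,\mu_{q-1}$, and $\psi_{q-1}$ is such a polynomial plus a nonzero multiple of $\mu_q$.

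If $g$ is a function of $\mu_1,\dots,\mu_{q-1}$, then $\tau_g$ lies in the fixed space spanned by $1,x,\dots,x^{q-1}$. This space is contained in every $\mathcal T_\theta$, so $r(g)=\infty$. At $\lambda=0$, the vector $I^{-1}\nabla\mu_q$ is the coordinate vector of $\lambda$, and $\mathsf e_{\lambda\lambda}=2(x^{q+1})^\perp\ne0$. Thus $r(\psi_{q-1})=1$, and the exact order is $4q$.

### 4.3 A Stein phenomenon without bias

The gain in Theorem 2 has an exact counterpart at a fixed sample size. Let $X_i=\theta+\zeta_i\in\mathbb R^d$, where the $\zeta_i$ are independent with a known common law, and let $A=(X_2-X_1,\dots,X_n-X_1)$. Pitman's estimator $T_P=X_1-E_0(X_1\mid A)$ is unbiased and best equivariant. Put
$$\Sigma=\operatorname{Cov}(T_P\mid A),\qquad G=E\{(\Sigma-E\Sigma)^2\}.$$

**Theorem 5.** *If $E|\zeta_1|^8<\infty$ and $G$ has rank at least three, there is an estimator $S$ with*
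$$E_\theta S=\theta\quad\text{and}\quad E_\theta|S-\theta|^2<E_\theta|T_P-\theta|^2\qquad\text{for all }\theta\in\mathbb R^d .$$

Domination of $T_P$ by biased estimators is classical (James and Stein, 1961; Brown, 1966). Our estimator shrinks when the conditional variance is large and expands when it is small, so that the biases cancel. Trading risk across the values of an ancillary statistic also underlies the paradox of Brown (1990).

For example, take three independent uniform samples of size $n\ge2$, with unit width and unknown centers. Then $\Sigma$ is diagonal, with entries $(1-\text{range})^2/12$, and $G$ has rank three. The vector of midranges is therefore inadmissible among unbiased estimators.

## 5 Technical proofs

**Regularity Conditions.**

(A) The set $\Theta$ is open and connected. The densities $p_\theta$, taken with respect to a $\sigma$-finite measure, are positive, and $\ell(\cdot,x)$ is smooth.

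(B) For every compact $K\subset\Theta$, every $|\alpha|\ge1$ and every $1\le s<\infty$,
$$\sup_{\theta\in K}E_\theta\sup_{t\in K}|\partial^\alpha\ell(t,X)|^s<\infty .$$

(C) The matrix $I(\theta)$ is nonsingular, and the laws $P_\theta$ are distinct.

No Cramér condition is imposed, so discrete models are included. By (B) and Fubini's theorem,
$$\nabla E_\theta U=E_\theta(\nabla U+U\nabla\ell)$$
whenever $U$ is a polynomial, with smooth coefficients, in derivatives of $\ell$ at $\theta$ or at a fixed point. All such moments are therefore smooth. By Lemma 3, we may discard one null set so that every linear relation among $1$ and the $\partial^\alpha\ell(\theta,\cdot)$, $|\alpha|\ge1$, that holds almost everywhere holds at every $x$.

Write $\mathbb P_n$ for the empirical measure, and put
$$\bar\ell=\mathbb P_n\ell,\qquad m_\alpha=E_\theta\partial^\alpha\ell,\qquad e_\alpha=(\partial^\alpha\ell)^\perp .$$
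The notation $O_*(a_n)$ means $O(a_n)$ in every $L^s(P_\theta)$, $s<\infty$, uniformly on compact sets. A sequence of events is *negligible* if its probability is $O(n^{-s})$ for every $s$, again uniformly on compact sets. We take $\hat\theta$ to maximize the likelihood over compact sets that increase slowly to $\Theta$; see Lemma 4.

**Symbols.** A *symbol* is a smooth function $F(\theta,y)$ of $\theta$ and of finitely many variables $y_\alpha$, $|\alpha|\ge2$. It is defined wherever the matrix $J=-(y_\alpha)_{|\alpha|=2}$ is positive definite. The statistic $\hat F$ is its value at $\theta=\hat\theta$ and $y_\alpha=\partial^\alpha\bar\ell(\hat\theta)$. We set $\hat F=0$ if $\hat\theta$ is not a nondegenerate local maximum of $\bar\ell$, or if the value exceeds $n$ in modulus. This convention also applies to the terms of (2.1), and it affects only a negligible event.

A symbol is *centered* if $F(\theta,m(\theta))\equiv0$. Its *linear part* is
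$$\dot F(\theta,x)=\sum_\alpha\frac{\partial F}{\partial y_\alpha}(\theta,m(\theta))\,e_\alpha(\theta,x).$$

Given $\theta$ and a finitely supported array $c=(c_\alpha)$, define a signed measure of mass one and a function by
$$dQ=\Big(1+\sum_\alpha c_\alpha e_\alpha(\theta,\cdot)\Big)dP_\theta,\qquad \phi(t)=\int\{\ell(t,x)-\ell(\theta,x)\}\,dQ(x).\tag{5.1}$$
Then $\nabla\phi(\theta)=0$, and the higher derivatives of $\phi$ at $\theta$ are
$$y_\alpha(\theta,c)=m_\alpha+\sum_\beta E_\theta(e_\alpha e_\beta)c_\beta .$$
We consider only pairs $(\theta,c)$ for which $J$ is positive definite. A symbol is *null* if it vanishes at every point $(\theta,y(\theta,c))$.

The derivative of $F(\theta,y(\theta,c))$ in $c_\beta$ at $c=0$ is $E_\theta(\dot Fe_\beta)$. So the values of $F$ at these points determine $\dot F$, and a null symbol has $\dot F=0$. The linear part of $J^{-1}$ is $I^{-1}\mathsf eI^{-1}$.

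**Laplace expansions.** We use the following form of Laplace's method (Hörmander, 1990, Theorem 7.7.5). Let $\phi$ be smooth and strongly concave on a ball $B$, with maximum at an interior point $\theta$. For smooth $u$, as $\epsilon\downarrow0$,
$$\frac{\int_Bue^{\phi/\epsilon}}{\int_Be^{\phi/\epsilon}}\sim\Lambda u=\sum_{i\ge0}\epsilon^i\Lambda_iu,\qquad \Lambda_iu=\sum_{|\beta|\le2i}\lambda_{i\beta}\,\partial^\beta u(\theta).$$
The $\lambda_{i\beta}$ are universal symbols, evaluated at $y_\alpha=\partial^\alpha\phi(\theta)$. The remainder after any number of terms is uniform when $\phi$ is uniformly strongly concave, sufficiently many of its derivatives are uniformly bounded, and $\theta$ stays away from the boundary of $B$.

We regard $\Lambda$ as a formal power series in $\epsilon$. It satisfies $\Lambda_0u=u(\theta)$ and
$$\Lambda_1(uv)=u(\theta)\Lambda_1v+v(\theta)\Lambda_1u+\nabla u(\theta)^TJ^{-1}\nabla v(\theta).\tag{5.2}$$
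Integration by parts gives, for every smooth vector field $Y$,
$$\Lambda(Y^T\nabla\phi)=-\epsilon\,\Lambda(\operatorname{div}Y).\tag{5.3}$$

Evaluating the coefficients of $\Lambda$ at $y=m(\theta)$ gives a series $\Lambda^0$ of differential operators on $\Theta$. It starts with the identity, so it has a formal inverse. For smooth $g$, define
$$\mathcal D^g=(\Lambda^0)^{-1}\circ g\circ\Lambda^0=g+O(\epsilon),\qquad R^gw=g(\theta)\Lambda w-\Lambda(\mathcal D^gw)=\sum_{i\ge1}\epsilon^iR^g_iw .\tag{5.4}$$
Each $R_i^gw$ is a finite combination of the derivatives $\partial^\beta w(\theta)$, and by construction its coefficients are centered symbols. We call $R_i^g$ null if all its coefficients are null. We write $\dot R_i^g$ for the operator obtained by taking their linear parts.

Two lemmas carry the argument. The first gives the trichotomy, and the second finds the leading term of $R^g$. The flat vectors in the first proof are the analogue of the relative nullity directions of Chern and Kuiper (1952).

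**Lemma 1.** *Let $g$ be smooth and $\tau=\tau_g$.*

*(a) If $r(g)\ge2$, then $\nabla\tau=H^T\nabla\ell$, where $H=I^{-1}C$ for a smooth symmetric matrix $C$.*

*(b) If $r(g)\ge3$, then $r(g)=\infty$. Moreover, every point of a dense open set has a neighborhood on which*
$$g=\Phi(\mu_1,\dots,\mu_q),\qquad z_i(x)-\mu_i(\theta)=Y_i(\theta)^T\nabla\ell(\theta,x),$$
*where the statistics $z_i$ do not depend on $\theta$, and $\Phi$, $\mu_i$ and $Y_i$ are smooth.*

**Proof of Lemma 1.** Differentiate the identities $E_\theta\tau=g$ and $E_\theta(\tau\nabla\ell)=\nabla g$. This gives $E_\theta\nabla\tau=0$ and
$$C:=E_\theta(\nabla\tau\,\nabla\ell^T)=\nabla^2g-E_\theta\{\tau(\nabla^2\ell+\nabla\ell\,\nabla\ell^T)\}.$$
The right side is symmetric. If the entries of $\nabla\tau$ lie in $\mathcal T_\theta$, then $\nabla\tau=CI^{-1}\nabla\ell$, which proves (a).

For (b), start from the vector bundle $N_0(\theta)=\mathcal T_\theta$. Suppose that $N_i$ is a smooth subbundle over a dense open set. On its smooth sections, the map
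$$W\mapsto(\partial_aW\bmod N_i)_{a=1}^d$$
is linear over smooth functions of $\theta$, so it acts on each fiber. Let $N_{i+1}$ be its kernel. This is the kernel of the smooth nonnegative quadratic form $\sum_a\operatorname{dist}(\partial_aW,N_i)^2$, so it is a smooth subbundle over a smaller dense open set.

We work on a small ball in the dense open set where $N_0,\dots,N_{d+1}$ are all smooth. These spaces decrease, and they contain the constants. Hence $N_{i+1}=N_i=:\mathcal E$ for some $i\le d$. A frame $W$ of $\mathcal E$ satisfies $\partial_aW=A_a(\theta)W$, with matrices $A_a$ that do not depend on $x$. Solving this linear system along rays shows that $\mathcal E$ is a fixed space of functions on the ball.

Call a vector $Y$ *flat* if $\mathsf eY=0$. Then $N_1$ is spanned by the constants and the functions $Y^T\nabla\ell$ with $Y$ flat.

We first show that if $Y$ is a flat vector field, then the directional derivative $\partial_Y$ maps sections of $N_i$ to sections of $N_i$, for every $i$. For $i=0$ this is the equation $\mathsf eY=0$. Suppose that it holds for $i$, and let $W$ be a section of $N_{i+1}$. Then all first derivatives of $W$ lie in $N_i$, and
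$$\partial_a\partial_YW=\partial_Y\partial_aW+(\partial_aY)^T\nabla W\in N_i .$$
Thus $\partial_YW\in N_{i+1}$.

We next show that $\tau$ is a section of every $N_i$. Since $r(g)\ge3$, it is a section of $N_2$. By (a), $\partial_Z\tau=(HZ)^T\nabla\ell$ for every vector $Z$. This function lies in $N_1$, so the range of $H$ consists of flat vectors. The map $H$ is self-adjoint for the inner product given by $I$, so it annihilates the orthogonal complement of the flat vectors. Consequently $\partial_Z\tau=\partial_Y\tau$, where $Y$ is the orthogonal projection of $Z$ on the flat vectors. If $\tau$ is a section of $N_i$, the preceding paragraph gives $\partial_Z\tau\in N_i$ for all $Z$. So $\tau$ is a section of $N_{i+1}$.

It follows that $\tau$ and all its derivatives lie in $\mathcal E\subset\mathcal T_\theta$ on the ball. The continuous functions $E_\theta\{(\partial^\alpha\tau)^\perp\}^2$ thus vanish on a dense set, and $r(g)=\infty$.

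Finally, take a basis $1,z_1,\dots,z_q$ of $\mathcal E$, and put $\mu_i=E_\theta z_i$. Then $z_i-\mu_i=Y_i^T\nabla\ell$ for smooth, linearly independent fields $Y_i$, and $\nabla\mu_i=IY_i$. Since $\nabla g=E_\theta(\tau\nabla\ell)$ lies in the span of these independent gradients, $g$ is locally a smooth function of $\mu$. $\square$

**Lemma 2.** *The operator $R_i^g$ is null for every $i<r(g)$. If $r=r(g)$ is finite, then $\dot R_r^g$ has order $r$, and its principal part is (2.3) with $\tau=\tau_g$.*

**Proof of Lemma 2.** Throughout, $\phi$ is given by (5.1). Suppose that, for all $\theta$ in an open set, all $c$ and all smooth $w$,
$$g(\theta)\Lambda w=\Lambda(\mathcal D'w)+\epsilon^i\mathcal P_{\theta,c}w+O(\epsilon^{i+1}),\tag{5.5}$$
where $\mathcal D'$ is a series of differential operators that does not depend on $(\theta,c)$. Setting $c=0$ shows that $\mathcal D^g-\mathcal D'=\epsilon^i\mathcal P_{\cdot,0}+O(\epsilon^{i+1})$ on that set. Hence
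$$R^gw=\epsilon^i(\mathcal P_{\theta,c}-\mathcal P_{\theta,0})w+O(\epsilon^{i+1}).\tag{5.6}$$
We establish (5.5) in each of the three cases allowed by Lemma 1.

*Case $r=1$.* By (5.2), equation (5.5) holds with $i=1$, $\mathcal D'=g$ and
$$\mathcal Pw=-\nabla w^TJ^{-1}\nabla g-w\Lambda_1g .$$
The linear part of the first term is $-\nabla w^TI^{-1}\mathsf eI^{-1}\nabla g$, which is the first expression in (2.3).

*Case $r=2$.* Define
$$\rho(t)=\int\tau(t,x)\,dQ(x)-g(\theta)=g(t)-g(\theta)+\nabla g(t)^TI(t)^{-1}\nabla\phi(t).$$
Then $\rho(\theta)=0$, and $\nabla\rho=H^T\nabla\phi$ by Lemma 1(a). In particular $\rho$ vanishes to second order at $\theta$, so
$$\rho(t)=\tfrac12(t-\theta)^T\nabla\rho(t)+O(|t-\theta|^3)=\tfrac12\{H(\theta)(t-\theta)\}^T\nabla\phi(t)+O(|t-\theta|^3).$$
The components of $\nabla\phi$ are local coordinates at $\theta$. Taylor's formula in these coordinates gives a smooth vector field $Y$ near $\theta$ with
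$$\rho=Y^T\nabla\phi,\qquad Y(t)=\tfrac12H(\theta)(t-\theta)+O(|t-\theta|^2).$$
Thus $g(\theta)=g+(I^{-1}\nabla g-Y)^T\nabla\phi$ as functions of $t$. Multiplying by $w$ and using (5.3),
$$g(\theta)\Lambda w=\Lambda\{gw-\epsilon\operatorname{div}(wI^{-1}\nabla g)\}+\epsilon\Lambda\{\operatorname{div}(wY)\}.$$

Write
$$\operatorname{div}(wY)=\tfrac12(\operatorname{tr}H)w+uw+Y^T\nabla w,\qquad u=\operatorname{div}Y-\tfrac12\operatorname{tr}H,$$
where $H=H(t)$. Both $u$ and $Y$ vanish at $\theta$. By (5.2),
$$\Lambda(uw+Y^T\nabla w)=\epsilon\,\mathcal Pw+O(\epsilon^2),\qquad \mathcal Pw=\tfrac12\operatorname{tr}(HJ^{-1}\nabla^2w)+(\text{terms in }w\text{ and }\nabla w).$$
So (5.5) holds with $i=2$ and
$$\mathcal D'w=gw-\epsilon\operatorname{div}(wI^{-1}\nabla g)+\tfrac\epsilon2(\operatorname{tr}H)w .$$
The linear part of $HJ^{-1}$ is $I^{-1}CI^{-1}\mathsf eI^{-1}$. Differentiating the identity in Lemma 1(a) gives $CI^{-1}\mathsf e=(\nabla^2\tau)^\perp$. This yields the second expression in (2.3).

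*Case $r=\infty$.* Work in a neighborhood supplied by Lemma 1(b). Integrating the identity for $z_j$ against $Q$ gives
$$Y_j(t)^T\nabla\phi(t)=\int z_j\,dQ-\mu_j(t).$$
The left side vanishes at $t=\theta$, so both sides equal $\delta_j(t):=\mu_j(\theta)-\mu_j(t)$. By (5.3),
$$\Lambda(\delta_ju)=-\epsilon\Lambda\{\operatorname{div}(uY_j)\}$$
for every smooth $u$. The derivatives of $\delta_j$ do not depend on $(\theta,c)$. Induction on $|\beta|$ therefore gives $\Lambda(\delta^\beta u)=\Lambda(\mathcal D_\beta u)$, where the differential operator $\mathcal D_\beta$ is polynomial in $\epsilon$ and does not depend on $(\theta,c)$.

For every $i$, Taylor's formula gives
$$g(\theta)=\Phi\big(\mu(t)+\delta(t)\big)=\sum_{|\beta|\le2i}\frac{\partial^\beta\Phi(\mu(t))}{\beta!}\,\delta(t)^\beta+O(|t-\theta|^{2i+1}).$$
Multiply by $w$ and apply $\Lambda$. The remainder is annihilated by $\Lambda_0,\dots,\Lambda_i$, so (5.5) holds with $\mathcal P=0$.

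By (5.6), all coefficients of $R^g$ vanish at $(\theta,y(\theta,c))$ for $\theta$ in a dense set. For fixed $c$, the point $y(\theta,c)$ is continuous in $\theta$. The coefficients therefore vanish at all such points. $\square$

**Proof of Theorem 3.** The first statement is contained in Lemma 1(b). If $j$ is the first index with $r(\psi_j)<\infty$ and $j'>j$, then $j+r(\psi_j)\le j+2\le j'+r(\psi_{j'})$. $\square$

**Proof of Theorems 1 and 2.** Put
$$\mathcal D=\sum_j\epsilon^j\mathcal D^{\psi_j}=\psi+O(\epsilon),\qquad R=\sum_j\epsilon^jR^{\psi_j}=\sum_i\epsilon^iR_i .$$
By Lemma 2, $R_i$ is null for $i<\kappa$. If $\kappa<\infty$, define $\mathcal G=\dot R_\kappa$. With $j$ and $r$ as in Section 2.2,
$$\mathcal G=\dot R_1^{\psi_j}\quad(r=1),\qquad \mathcal G=\dot R_2^{\psi_j}+\dot R_1^{\psi_{j+1}}\quad(r=2).$$
The last operator has order at most one, since the calculation in the case $r=1$ applies to any $g$. So $\mathcal G$ has the principal part (2.3). If $\kappa=\infty$, all terms below that contain $\kappa$ or $\mathcal G$ are to be read as zero.

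*Step 1: a formula for the risk.* Fix a weight $w$ and $S\in\mathcal U_k$, and let $h=S-T$. Write $\langle U,U'\rangle_w=\int wE_\theta(UU')\,d\theta$, with norm $\|\cdot\|_w$. Then
$$\mathrm{MSE}_w(S)-\mathrm{MSE}_w(T)=\|h\|_w^2+2\langle h,T-\psi\rangle_w .\tag{5.7}$$

Let $K\subset\Theta$ be a finite union of closed balls whose interior contains the support of $w$. Let
$$\Pi u=\int_Kue^{n\bar\ell}\Big/\int_Ke^{n\bar\ell}$$
be the posterior mean for the uniform prior on $K$. By Fubini's theorem, for bounded $u$ and any statistic $U$ with $\int_KE_\theta|U|\,d\theta<\infty$,
$$\int_Ku\,E_\theta U\,d\theta=\int_KE_\theta(U\,\Pi u)\,d\theta .\tag{5.8}$$
Let $\mathcal D_{(N)}$ be $\mathcal D$ truncated after $\epsilon^N$, with $\epsilon=1/n$. Lemma 5 and (5.4) give, uniformly on $K$,
$$T\,\Pi w=\Pi(\mathcal D_{(N)}w)+\sum_{i=1}^Nn^{-i}\widehat{R_iw}+O_*(n^{-N-1}).$$

Multiply by $h$, whose second moment is bounded on $K$, and apply (5.8) twice:
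$$\langle h,T-\psi\rangle_w=\int_K(\mathcal D_{(N)}w-\psi w)E_\theta h\,d\theta+\sum_{i=1}^Nn^{-i}\int_KE_\theta(h\,\widehat{R_iw})\,d\theta+O(n^{-N-1}).\tag{5.9}$$
We have $\mathcal D_{(N)}w-\psi w=O(1/n)$ and $E_\theta h=o(n^{-(k-1)/2})$. So the first term is $o(n^{-(k+1)/2})$, and so is the last. The summands with $i<\kappa$ vanish by Lemma 3.

For the other summands, expand $\partial^\beta w(\hat\theta)$ about $\theta$ with a remainder of degree $2N+2$. Since $w$ is a weight,
$$\partial^\beta w(\hat\theta)=\partial^\beta w(\theta)+\sqrt{w(\theta)}\,O_*(n^{-1/2})+O_*(n^{-N-1}).$$
The coefficients of $R_i$ are centered, so Lemma 4(c) yields
$$\widehat{R_iw}=\mathbb P_n(\dot R_iw)(\theta)+\sqrt{w(\theta)}\,O_*(n^{-1})+O_*(n^{-N-1}).$$
The first term on the right is $\sqrt{w(\theta)}\,O_*(n^{-1/2})$.

On $\{w>0\}$, define
$$h_w=-n^{-\kappa}\,\mathbb P_n(\mathcal Gw)(\theta)/w(\theta),\qquad\text{so that}\qquad\|h_w\|_w^2=n^{-2\kappa-1}V(w)<\infty .$$
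By the Cauchy–Schwarz inequality, (5.9) becomes
$$\langle h,T-\psi\rangle_w=-\langle h,h_w\rangle_w+O(n^{-\kappa-1})\|h\|_w+o(n^{-(k+1)/2}).$$
Also $n^{-\kappa-1}\|h\|_w\le n^{-1/2}\|h-h_w\|_w^2+O(n^{-2\kappa-3/2})$. Completing the square in (5.7), we obtain
$$\mathrm{MSE}_w(S)-\mathrm{MSE}_w(T)=\{1+o(1)\}\|h-h_w\|_w^2-n^{-2\kappa-1}\{V(w)+o(1)\}+o(n^{-(k+1)/2}).\tag{5.10}$$

*Step 2: the case $k\le4\kappa$.* Here $n^{-2\kappa-1}=o(n^{-(k+1)/2})$. By (5.10), $T$ is efficient of order $k$. Another sequence $S$ is efficient exactly when $\|h-h_w\|_w^2=o(n^{-(k+1)/2})$ for all $w$. Since $\|h_w\|_w^2$ is itself of this order, Theorem 1(i) follows.

*Step 3: the sharp bound.* Let $k>4\kappa$, so that the last term of (5.10) is $o(n^{-2\kappa-1})$. The infimum in Theorem 2 is then at least $-V(w)$.

To approach this value, take a smooth $\chi$ with $0\le\chi\le1$ and with compact support in $\{w>0\}$. We can write $-\chi\,\mathcal Gw/w=\sum_\alpha a_\alpha(\theta)e_\alpha$, a finite sum with smooth coefficients. The symbol $F=\sum_\alpha a_\alpha(y_\alpha-m_\alpha)$ is centered. By Lemma 4(b), there are smooth $f_1,\dots,f_N$ such that
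$$U=\hat F+\sum_{i=1}^Nn^{-i}f_i(\hat\theta)$$
has mean $O(n^{-N-1})$. Then $S_\chi=T+n^{-\kappa}U$ belongs to $\mathcal U_k$, and $S_\chi-T=\chi h_w+O_*(n^{-\kappa-1})$ by Lemma 4(c). Hence
$$n^{2\kappa+1}\|S_\chi-T-h_w\|_w^2\to\int_{\{w>0\}}(1-\chi)^2\,\frac{E_\theta(\mathcal Gw)^2}{w}\,d\theta .$$
The integral tends to zero as $\chi$ increases to 1 on $\{w>0\}$. Together with (5.10), this proves Theorem 2.

*Step 4: nonexistence.* Suppose that $S$ is efficient of some order $k>4\kappa$. Comparing it with the sequences $S_\chi$ in (5.10) gives
$$\|S-T-h_w\|_w^2=o(n^{-2\kappa-1})\qquad\text{for every weight }w .$$
Let two weights $w_1$ and $w_2$ be positive on a closed ball $B$. The triangle inequality gives $\int_BE_\theta(h_{w_1}-h_{w_2})^2d\theta=o(n^{-2\kappa-1})$. The left side is $n^{-2\kappa-1}$ times a constant, so that constant is zero:
$$\int_BE_\theta\Big(\frac{\mathcal Gw_1}{w_1}-\frac{\mathcal Gw_2}{w_2}\Big)^2d\theta=0 .\tag{5.11}$$

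Choose $\theta_0$ at which $(\nabla^r\tau)^\perp\neq0$. There is a homogeneous polynomial $u$ of degree $r$ in $\theta-\theta_0$ on which the principal part (2.3) is nonzero at $\theta_0$. Take a weight $w_1$ that is positive at $\theta_0$, and put $w_2=e^uw_1$. At $\theta_0$, the derivatives of these weights agree below order $r$, and at order $r$ they differ by $w_1\nabla^ru$. The continuous integrand in (5.11) is therefore positive at $\theta_0$. This contradiction proves Theorem 1(ii). $\square$

**Proof of Theorem 4.** If (3.1) holds for every coordinate of $\theta$, then $\mathsf e\equiv0$. Along any path in $\Theta$, the vector $(1,\nabla\ell(\theta,x))$ then solves a linear differential equation whose coefficients do not depend on $x$. So $\nabla\ell(\theta,x)$ is an affine function of $z(x)=\nabla\ell(\theta_0,x)$. Integrating along the path gives the stated form of $\ell$.

Conversely, if $\ell$ has that form, then $\mathcal T_\theta$ is the fixed space spanned by $1$ and the components of $z$. All derivatives of every $\tau_g$ stay in this space, and so $\kappa=\infty$. $\square$

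**Proof of Theorem 5.** Let $\varepsilon=T_P-\theta$. The law of $(\varepsilon,A)$ does not depend on $\theta$, and $E(\varepsilon\mid A)=0$. Let $(\varepsilon',A')$ be an independent copy, with conditional covariance $\Sigma'$. Put $\Delta=\Sigma-\Sigma'$, so that $E\Delta^2=2G$.

Choose a $3\times d$ matrix $B$ with $BGB^T=\mathrm{Id}$. For $b\ge1$, define the James–Stein type field $v$ and the statistic $h$ by
$$v(x)=-\frac{B^TBx}{s(x)^2},\qquad s(x)^2=b^2+|Bx|^2,\qquad h=E'\{\Delta\,v(T_P+\varepsilon')\},$$
where $E'$ integrates over the copy only. Exchanging the two copies changes the sign of $\Delta$ and preserves $\varepsilon+\varepsilon'$. Therefore $E_\theta h=0$ for all $\theta$, and
$$E_\theta(\varepsilon^Th)=\tfrac12E\{(\varepsilon-\varepsilon')^T\Delta\,v(\theta+\varepsilon+\varepsilon')\}.$$

Expand $v$ about $\theta$ and condition on $(A,A')$. The constant term contributes zero. Since $E\{(\varepsilon+\varepsilon')(\varepsilon-\varepsilon')^T\mid A,A'\}=\Delta$, the linear term contributes
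$$\operatorname{tr}\{G\,Dv(\theta)\}=-\frac3{s(\theta)^2}+\frac{2|B\theta|^2}{s(\theta)^4}\le-\frac1{s(\theta)^2}.$$
With constants that do not depend on $b$,
$$|v|\le C/s,\qquad|D^2v|\le C/s^3,\qquad s(\theta+u)^{-1}\le s(\theta)^{-1}(1+|Bu|).$$
Both $E|\varepsilon|^8$ and $E|\Sigma|^4$ are finite. By Hölder's inequality, the Taylor remainder contributes at most $C_1s(\theta)^{-3}\le C_1b^{-1}s(\theta)^{-2}$. By Jensen's inequality, $E_\theta|h|^2\le C_2s(\theta)^{-2}$.

The estimator $S=T_P+ah$, with $a>0$, is unbiased and satisfies
$$E_\theta|S-\theta|^2-E_\theta|T_P-\theta|^2\le\frac{-2a+2aC_1/b+a^2C_2}{s(\theta)^2}.$$
This is negative for all $\theta$ once $b\ge2C_1$ and $a<1/C_2$. $\square$

## Appendix: Proofs of Lemmas 3–5

Conditions (A)–(C) are assumed throughout.

**Lemma 3.** *Outside one null set of $x$, every linear relation among $1$ and the $\partial^\alpha\ell(\theta,\cdot)$, $|\alpha|\ge1$, that holds almost everywhere holds at $x$, simultaneously for all $\theta$. If $F$ is a null symbol, then $\hat F=0$ almost surely.*

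*Proof of Lemma 3.* The function $\ell(\cdot,X)-\ell(\theta_0,X)$ is a random element of the separable metrizable space $C^\infty(\Theta)$. The laws $P_\theta$ are equivalent, so its support is the same under all of them, and this support has full measure. Each linear relation defines a closed subset of $C^\infty(\Theta)$. If that subset has full measure, it contains the support. This proves the first statement.

Let $\Gamma(\theta)$ be the Gram matrix of the finitely many $e_\alpha$ relevant to $F$. By the first statement, the vector $(\mathbb P_ne_\alpha(\hat\theta))$ is almost surely orthogonal to the kernel of $\Gamma(\hat\theta)$. It therefore equals $\Gamma(\hat\theta)c$ for some $c$. When $\nabla\bar\ell(\hat\theta)=0$, we have
$$\partial^\alpha\bar\ell(\hat\theta)=m_\alpha(\hat\theta)+\mathbb P_ne_\alpha(\hat\theta).\tag{A.1}$$
So $F$ is evaluated at $(\hat\theta,y(\hat\theta,c))$, where it vanishes. $\square$

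**Lemma 4.** *There are compact sets $K_n\uparrow\Theta$ such that a measurable maximizer $\hat\theta$ of $\bar\ell$ over $K_n$ has the following properties.*

*(a) We have $\hat\theta-\theta=O_*(n^{-1/2})$. Outside a negligible event, $\hat\theta$ is a nondegenerate local maximum.*

*(b) For every symbol $F$, the mean $E_\theta\hat F$ has a locally uniform asymptotic expansion in integer powers of $1/n$. Its coefficients are smooth, and its leading term is $F(\theta,m(\theta))$. Consequently there are unique smooth functions $f_1,f_2,\dots$ such that, for every $N$,*
$$E_\theta\Big\{\hat F+\sum_{i=1}^Nn^{-i}f_i(\hat\theta)\Big\}=F(\theta,m(\theta))+O(n^{-N-1}).$$

*(c) If $F$ is centered, then $\hat F=\mathbb P_n\dot F(\theta)+O_*(n^{-1})$.*

*Proof of Lemma 4.* This is the usual stochastic expansion; compare Bhattacharya and Ghosh (1978). On a ball, Sobolev's inequality gives $\sup|u|^s\le C\int(|u|^s+|\nabla u|^s)$ for $s>d$. Combine this with the Marcinkiewicz–Zygmund inequality and (B). For every compact $K$ and every $|\alpha|\ge0$, we get
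$$\sup_{t\in K}\big|(\mathbb P_n-P_\theta)\,\partial_t^\alpha\{\ell(t)-\ell(\theta)\}\big|=O_*(n^{-1/2}).\tag{A.2}$$

The Kullback–Leibler divergence is continuous, and it is positive off the diagonal. Thus, for $\theta\in K$ and outside a negligible event, the maximizer over $K$ lies within any fixed distance of $\theta$. By a diagonal argument, the same holds for $K_n$ if these sets increase slowly enough. We also require that their diameters be $O(n)$. By (A.2) and (C), outside a negligible event $\bar\ell$ is uniformly strongly concave on a fixed ball about $\theta$. On that event's complement, $|\hat\theta-\theta|\le C|\nabla\bar\ell(\theta)|$, and (a) follows.

Let $Z_\alpha=\partial^\alpha\bar\ell(\theta)-m_\alpha(\theta)=O_*(n^{-1/2})$ for $|\alpha|\ge1$. Expand the likelihood equation about $\theta$ and substitute repeatedly. For every $N$, this expresses $\hat\theta-\theta$, up to $O_*(n^{-N-1})$, as a polynomial in finitely many $Z_\alpha$, with smooth coefficients and no constant term. By Taylor's formula, the same is true of $\partial^\alpha\bar\ell(\hat\theta)-m_\alpha(\theta)$, and hence of $\hat F-F(\theta,m(\theta))$.

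The mean of a nonconstant monomial in the $Z_\alpha$ is a polynomial in $1/n$, with smooth coefficients and no constant term. This proves the expansion in (b). Since $E_\theta f(\hat\theta)=f(\theta)+O(1/n)$ for smooth $f$, the $f_i$ are determined one at a time by canceling the coefficient of $n^{-i}$.

For (c), differentiating $E_\theta e_\alpha=0$ gives $E_\theta\nabla e_\alpha=-E_\theta(e_\alpha\nabla\ell)=0$. Hence $\mathbb P_ne_\alpha(\hat\theta)=\mathbb P_ne_\alpha(\theta)+O_*(n^{-1})$. Now use (A.1) and expand $F$ in $y$ about $m(\hat\theta)$. $\square$

**Lemma 5.** *Let $K\subset\Theta$ be a finite union of closed balls, and let $u$ be smooth with support in the interior of $K$. For every $N$, uniformly in $\theta\in K$,*
$$\Pi u=\sum_{i=0}^Nn^{-i}\widehat{\Lambda_iu}+O_*(n^{-N-1}).$$

*Proof of Lemma 5.* Let $B$ be the ball about $\theta$ of a small fixed radius $\varrho$. Choose $\varrho$ so that the $3\varrho$-neighborhood of the support of $u$ lies in $K$. By (A.2) and Lemma 4(a), the following hold outside a negligible event:

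- The function $\bar\ell$ is uniformly strongly concave on $B$, and any prescribed number of its derivatives are uniformly bounded there.
- We have $|\hat\theta-\theta|<\varrho/2$.
- On $K\setminus B$ we have $\bar\ell\le\bar\ell(\theta)-c_0$, for a constant $c_0>0$.

The part of $K$ within distance $1/n$ of $\theta$ has volume at least a constant times $n^{-d}$. So $\int_Ke^{n\bar\ell}\ge c_1n^{-d}e^{n\bar\ell(\theta)}$, and the posterior mass of $K\setminus B$ is exponentially small.

If $B$ misses the support of $u$, then $\Pi u$ is exponentially small and every $\widehat{\Lambda_iu}$ is zero. Otherwise $B\subset K$, and the uniform Laplace expansion applies with $\phi=\bar\ell$ and $\epsilon=1/n$. On the negligible event, both $\Pi u$ and the sum are $O(n)$, so that event contributes only to the remainder. $\square$
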